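# QUANTUM ELECTROMAGNETIC WORMHOLES ON THE TORUS WITHOUT THE DIAGONAL ANSATZ

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

I determine which solutions of the Wheeler-DeWitt equation for a homogeneous Einstein-Maxwell universe on the torus $T^n$ are quantum wormholes. The flat metric and the direction of the flux are arbitrary, and large diffeomorphisms are imposed. The solutions split into sectors of rank $r=1,\dots,n$, where $r$ corresponds to the dimension of the space generated by the flux under the extrinsic curvature. For every factor ordering in the covariant family, the wormholes span exactly the sectors with $r\le n-2$. In four spacetime dimensions the boundary condition therefore forces the field to lie along a principal axis. In five or more dimensions there are also wormholes with a non-aligned field. In no dimension do the wormholes span all solutions.

## 1. Introduction.

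A quantum wormhole, in the sense of Hawking and Page [1], is a solution of the Wheeler-DeWitt (WDW) equation that is damped for large spatial geometries and regular when the geometry collapses. Such solutions are known in several separable models [1-3]. For Friedmann and Kantowski-Sachs models with a scalar field, Mena Marugán proved that they span the physical Hilbert space. He also argued, under stability and irreducibility assumptions, that this should hold in general [4].

Cavaglià [5] constructed wormholes carrying electric flux and interpreted them as quantum geons. His Bianchi I solutions assume a diagonal metric and a field along one of its axes, and he noted that the results depend strongly on this choice. The later exact solutions I know of keep a similar restriction. They concern block-diagonal multidimensional models [6] and other Bianchi types with an aligned field [7].

Dropping the restriction changes the dynamics. A Bianchi I universe with a general field has Mixmaster oscillations [8], and homogeneous Einstein-Maxwell models give rise to a hyperbolic Kac-Moody billiard [9,10]. Quantum billiards have been studied near the singularity [11], and toroidal quantum cosmology has been studied without Maxwell flux [12]. These works do not decide which charged states are wormholes.

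In this paper I answer that question for the full homogeneous model on $T^n$. For $n=3$ the minisuperspace has nine dimensions instead of the four of [5], and both electric and magnetic fluxes are allowed. For other $n$ I consider electric flux.

The paper is organized as follows. The next section gives the WDW equation and the boundary conditions. In the third section I reduce the equation, state the classification, construct the wormholes and prove that the remaining sectors contain none. The last section collects the conclusions.

## 2. WDW Equation and Boundary Conditions on the Torus.

Let $h_{ij}$ be a constant metric on $\mathbb R^n/\mathbb Z^n$, $n\ge2$, with volume $V=\sqrt{\det h}$. The homogeneous Maxwell potential consists of $n$ angles $A_i$, so the conjugate fluxes $E^i$ are integers. The Hamiltonian constraint is

$$\frac{16\pi G_N}{V}\Big(\pi^{ij}\pi_{ij}-\frac{\pi^2}{n-1}\Big)+\frac{e^2}{2V}h_{ij}E^iE^j=0.\tag{2.1}$$

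The flux is conserved. I fix $E\neq0$ and write it as a multiple of a primitive lattice vector $v$.

For $n=3$ a magnetic flux $B\in\mathbb Z^3$ adds a term proportional to $h_{ij}B^iB^j/V$. The momentum constraint is then $E\times B=0$, so both fluxes are multiples of one $v$.

A large diffeomorphism in $SL(n,\mathbb Z)$ brings $v$ to the first basis vector. The wave function at fixed flux must then be invariant under the stabilizer $\Gamma=SL(n-1,\mathbb Z)\ltimes\mathbb Z^{n-1}$. The length of a flux line is $a=\sqrt{h_{11}}$.

Let $\Box$ and $dm$ be the Laplace-Beltrami operator and the volume element of

$$d\mathcal S^2=\tfrac14\operatorname{tr}(h^{-1}dh)^2-(d\log V)^2\tag{2.2}$$

on the space $\mathcal P$ of metrics. After a rescaling $\Psi=V^{-\gamma}\Phi$ of the wave function, the WDW equation reads

$$\big(-\Box+q^2a^2+\mu\big)\Phi=0\qquad\text{on }\Gamma\backslash\mathcal P.\tag{2.3}$$

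Here $q>0$ measures the flux and $\mu$ records the factor ordering.

The prescription of [1,5] uses the Laplacian of the minisuperspace of $(h,A)$, which has dimension $D=n(n+3)/2$. Relative to (2.2) it is a divergence operator with weight $V^{D/2-2}$. Since $|d\log V|^2=-n/(n-1)$, this gives

$$\gamma=\frac{D-4}{4},\qquad \mu=-\frac{n\gamma^2}{n-1}.\tag{2.4}$$

For $n=3$ we get $\gamma=5/4$ and $\mu=-75/32$. Fixing the flux before quantization gives instead $\gamma=1$ and $\mu=-3/2$. A coupling to the minisuperspace curvature only shifts $\mu$. I allow every real $\mu$.

Now we come to the boundary conditions. Fix an integer $M\ge2$ and put

$$\|\Phi\|^2=\int_{\Gamma\backslash\mathcal P}\rho^{-2M}|\Phi|^2dm,\qquad \rho^2=1+\log^2V+\log^2a.\tag{2.5}$$

I call a distributional solution of (2.3) *tempered* if this norm is finite. In the mean, such a solution grows at most like a power of a logarithm as $V$ or $a$ tends to $0$ or $\infty$. Tempered solutions form a Hilbert space $\mathcal H$.

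Let $\ell(h)$ be the length of the shortest closed geodesic. A *wormhole* is a tempered solution such that

$$\delta(R):=\|\Phi\,\mathbf 1_{\{\ell\ge R\}}\|=O(R^{-N})\quad\text{for all }N,\ \text{as }R\to\infty.\tag{2.6}$$

Since $\ell\le a$ and $\ell^n\le CV$, exponential damping in either $a$ or $V$ implies (2.6). The conditions are weak so that the non-existence result is strong. The solutions I construct satisfy more.

## 3. Non-diagonal Bianchi I models.

Below, $C$ and $c$ denote positive constants that may change from line to line.

### Reduction of the equation.

Write $h=a^2(dx^1+N_Adx^A)^2+h'$, where $h'$ is a metric on $T^{n-1}$. Then

$$\tfrac14\operatorname{tr}(h^{-1}dh)^2=(d\log a)^2+\tfrac12a^2h'^{AB}dN_AdN_B+\tfrac14\operatorname{tr}(h'^{-1}dh')^2.\tag{3.1}$$

The volume element contains the scale-invariant factor $J=a^{n-1}(\det h')^{-1/2}$. Absorbing $J^{1/2}$ into $\Phi$ shifts $\mu$ by $|d\log J|^2/4=n(n-1)/4$.

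The function $\Phi$ is periodic in the twists $N_A$. On the Fourier mode $e^{2\pi ip\cdot N}$, the twist part of $-\Box$ becomes the potential $8\pi^2h'(p,p)/a^2$. Thus $p$ acts as a flux on the reduced torus.

The mode $p=0$ is invariant under $SL(n-1,\mathbb Z)$. A mode $p\ne0$ is equivalent to $k_1$ times the second basis vector, and its coefficient is invariant under the stabilizer of that vector. So we can repeat the step until a zero mode is reached or the dimensions are exhausted. This is the Fourier expansion of Piatetski-Shapiro and Shalika [13], in the Iwasawa variables of [10].

After $r$ steps,

$$h=\sum_{i\le r}e^{2\beta_i}\Big(dx^i+\sum_{j>i}N_{ij}dx^j\Big)^2+e^{2\bar\beta}\hat h.\tag{3.2}$$

Here $\hat h$ lies in the moduli space $X$ of unit-volume flat tori of dimension $d=n-r$. For $r=n$ the last term is absent. The coefficients of *rank* $r$ are

$$\varphi=J_r^{1/2}\int_{[0,1]}\Phi\,\exp\Big(-2\pi i\sum_{i<r}k_iN_{i,i+1}\Big)\prod_{i\le r,\ j>i}dN_{ij},\tag{3.3}$$

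where $J_r$ is the product of the successive Jacobians. The $k_i$ are positive integers, except that $k_{n-1}$ may have either sign.

Put $\beta_{r+1}=\dots=\beta_n=\bar\beta$ and $G(\beta,\beta)=\sum\beta_i^2-(\sum\beta_i)^2$. Let $\Box_G$ be the flat wave operator of $G$ in the independent variables $\beta$. Then (2.3) becomes

$$\big(-\Box_G-\Delta_X+U+\mu_r\big)\varphi=0,\tag{3.4}$$

$$U=q^2e^{2\beta_1}+8\pi^2\sum_{i<r}k_i^2e^{2(\beta_{i+1}-\beta_i)},\qquad \mu_r=\mu+\frac14\sum_{i\le r}(n-i)(n-i+1).$$

Apply Parseval's identity at each step, and unfold the sum over equivalent modes. This shows that $\|\Phi\|^2$ is the sum of the integrals $\int\rho^{-2M}|\varphi|^2$ over all $(r,k)$, with constant normalizations. The weight causes no mixing because it depends only on $V$ and $a$.

Conversely, a tempered solution of (3.4) defines one of (2.3). Indeed, the coefficients of a test function are square integrable, as are their gradients and their images under (3.4), so they can be cut off. Therefore

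$$\mathcal H=\mathcal H_1\oplus\dots\oplus\mathcal H_n.$$

Classically, $p$ is proportional to the image of $E$ under the extrinsic curvature $\mathbf K$, taken modulo $E$. The rank thus corresponds to the dimension of the span of $E,\mathbf KE,\mathbf K^2E,\dots$. Rank one means that the field lies along a principal axis.

**Theorem.** *Let $n\ge2$, $q>0$ and $\mu\in\mathbb R$.*

*(a) If $n\ge3$, put $\omega=q\sqrt{(n-1)/(n-2)}$. Each $\mathcal H_r$ with $r\le n-2$ is infinite dimensional and has a dense subspace of wormholes satisfying*

$$\|e^{(1-\eta)\omega a}\Phi\|<\infty\quad\text{for all }\eta>0.\tag{3.5}$$

*(b) Every wormhole has zero components in $\mathcal H_{n-1}$ and $\mathcal H_n$.*

*(c) $\mathcal H_{n-1}\neq0$.*

*Hence the closure of the space of wormholes is exactly $\mathcal H_1\oplus\dots\oplus\mathcal H_{n-2}$, a proper subspace of $\mathcal H$.*

### Wormholes of rank $r\le n-2$.

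The vector $T=(0,\dots,0,1,\dots,1)$, with $d$ unit entries, leaves $U$ invariant. It is timelike, because $G(T,T)=-d(d-1)<0$. In adapted orthonormal coordinates $(t,y)$, equation (3.4) is

$$\partial_t^2\varphi+\big(-\Delta_y-\Delta_X+U(y)+\mu_r\big)\varphi=0.\tag{3.6}$$

Here $a$ depends only on $y$, and $|\nabla\log a|^2=(n-2)/(n-1)$.

Let $\varphi$ be a tempered solution. Take $\chi$ with $\hat\chi\in C_c^\infty(\mathbb R)$ and $\hat\chi(0)=1$. Let $\varphi_\epsilon$ be the convolution of $\varphi$ in $t$ with $\epsilon^{-1}\chi(t/\epsilon)$.

A translation by $t'$ changes $\rho$ by at most a factor $C(1+|t'|)$. So $\varphi_\epsilon$ is a tempered solution, and $\varphi_\epsilon\to\varphi$ in norm. Its frequencies are bounded, so $\partial_t^2\varphi_\epsilon$ is the convolution of $\varphi_\epsilon$ with a Schwartz function. Hence, for every bounded $F(y)$,

$$\|e^F\partial_t^2\varphi_\epsilon\|\le C_\epsilon\|e^F\varphi_\epsilon\|,\tag{3.7}$$

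with $C_\epsilon$ independent of $F$.

We can now apply Agmon's method [14]. Take $0<\eta<1$ and $F=\min\{(1-\eta)\omega a,\,j\}$, so that $|\nabla F|\le(1-\eta)qa$. Multiply (3.6) by $w^2\bar\varphi_\epsilon$, where $w$ is $e^F\rho^{-M}$ times a cutoff in $(y,\hat h)$. Then use

$$\operatorname{Re}\int w^2\bar\varphi\,(-\Delta\varphi)=\int|\nabla(w\varphi)|^2-\int|\nabla w|^2|\varphi|^2 .$$

The cutoff can be removed with its gradient tending uniformly to zero. Since $U\ge q^2a^2$ and $|\nabla\log\rho|\le C$, we obtain

$$\int\Big[q^2a^2-\big((1-\eta)qa+C\big)^2-C_\epsilon-|\mu_r|\Big]e^{2F}\rho^{-2M}|\varphi_\epsilon|^2\le0.\tag{3.8}$$

The bracket exceeds $1$ for $a\ge a_0$, with $a_0$ independent of $j$. For $a\le a_0$, both the bracket and $e^F$ are bounded. Letting $j\to\infty$ proves (3.5) for $\varphi_\epsilon$. Because $\ell\le a$, (2.6) follows. Finite sums over $k$ are dense in $\mathcal H_r$, so the density statement is proved.

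To see that $\mathcal H_r$ is infinite dimensional, choose a nonzero spectral subspace of $-\Delta_X$ for a bounded interval in $[1-\mu_r,\infty)$. One exists because $-\Delta_X$ is unbounded. Solve (3.4) with smooth data on $V=1$ that are compactly supported in $\beta$ and take values in this subspace.

The mass term is now at least $1$. The conserved energy associated with $T$ therefore dominates $\int|\varphi|^2$ on each spacelike slice $V=\text{const}$, and all these solutions are tempered. This proves (a).

The bound on slices survives the convolution. So in every rank $r\le n-2$ there are exponentially damped wormholes whose norm at fixed volume stays bounded as $V\to0$.

### Explicit solutions of rank one.

Let $n\ge3$ and put

$$\sigma=V/a,\qquad x=\log a,\qquad t=\log\big(a\sigma^{(n-2)/(n-1)}\big).$$

Then $\Phi=(\sigma/a^{n-1})^{1/2}\varphi$. For $\varphi$ proportional to an automorphic function $Y(\hat h)$ with $-\Delta_XY=\lambda Y$, the equation is

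$$\big(\partial_t^2-\partial_x^2+\omega^2e^{2x}+m^2\big)\varphi=0,\qquad m^2=\frac{n-1}{n-2}(\lambda+\mu_1).\tag{3.9}$$

For square-integrable $Y$ we obtain the wormholes

$$\varphi=Y(\hat h)\int d\nu\,f(\nu)\,K_{i\nu}(\omega a)\,e^{\pm it\sqrt{\nu^2+m^2}},\tag{3.10}$$

where $f\in C_c^\infty(0,\infty)$ and $\nu^2+m^2>0$ on its support. They are tempered by the Kontorovich-Lebedev Plancherel formula, and they are bounded by $C|Y|K_0(\omega a)$.

As the torus collapses at fixed shape, $x\to-\infty$ and $t=(n-1)x+\text{const}$. The small-argument form of $K_{i\nu}$ gives phases with at most one stationary point in $\nu$. So $\Phi\to0$ by the Riemann-Lebesgue lemma. For $n=3$, one may take for $Y$ any Maass cusp form or the constant.

When $m=0$, (3.9) is the equation solved in [2,5]. Its solutions include $e^{-\omega a\cosh(t-t_0)}$ and the products

$$\psi_j\big(\sqrt{2\omega a}\cosh\tfrac t2\big)\,\psi_j\big(\sqrt{2\omega a}\sinh\tfrac t2\big)$$

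of oscillator eigenfunctions. For $n=3$, the first of these gives closed forms in the non-diagonal model:

$$\Psi=a^{-1}\sigma^{1/2}V^{-\gamma}\,Y(\hat h)\exp\Big[-\frac\omega2\Big(a^2\sqrt\sigma+\frac1{\sqrt\sigma}\Big)\Big].\tag{3.11}$$

For $\mu=-3/2$ we have $\mu_1=0$ and $Y=1$, and (3.11) belongs to $\mathcal H_1$. For the ordering (2.4) we need $\lambda=27/32$. Since $\Delta_X$ is twice the Poincaré Laplacian, $Y$ can be taken to be the Eisenstein series with parameter $\frac12+\frac{i\sqrt{11}}8$. In this case (3.11) is a generalized eigenfunction in $\hat h$ and is not normalizable.

### The ranks $n-1$ and $n$.

Here $X$ is a point, and $\varphi$ is a function of $\beta\in\mathbb R^n$. The form (3.2) gives $\ell\ge\min_ie^{\beta_i}$ for all values of the twists. Applying Parseval's identity to $\Phi\mathbf 1_{\{\ell\ge R\}}$, we find

$$\|\varphi\,\mathbf 1_{\{\min\beta_i\ge\log R\}}\|\le C\delta(R).\tag{3.12}$$

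The plan is to pair $\varphi$ with test solutions that concentrate where all the $\beta_i$ are large. Put $w_1=\beta_1$ and $w_i=\beta_i-\beta_{i-1}$, so that $U$ is a positive combination of $e^{2w_1},\dots,e^{2w_r}$.

For $r=n$, take the timelike vector $K=(1,2,\dots,n)$ and write $\beta=sK+y$ with $y\perp K$.

For $r=n-1$, take the null vectors $L=(0,\dots,0,1)$ and $K=(1,2,\dots,n-1,\kappa)$, with $\kappa$ fixed by $G(K,K)=0$. Write $\beta=sK+uL+y$ with $y\perp K,L$.

In both cases $y$ ranges over a Euclidean space, and $w_i=s+w_i(y)$ for $i\le r$. After constant rescalings, (3.4) is $P\varphi=0$, where

$$P=\partial_s^2+H(s)\quad(r=n),\qquad P=\partial_s\partial_u+H(s)\quad(r=n-1),\tag{3.13}$$

$$H(s)=-\Delta_y+e^{2s}W(y)+\mu'.$$

The forms $w_1,\dots,w_r$ separate the points $y$. The condition $G(K,y)=0$ in the first case, and $G(L,y)=0$ in the second, is a linear relation among them with positive coefficients. Hence $\max_iw_i(y)\ge c|y|$, and

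$$W\ge W_0e^{c|y|},\qquad W_0>0,\qquad|\partial^\alpha W|\le C_\alpha W.\tag{3.14}$$

We need one estimate. Put $\tau=e^s$ and $\Lambda=-\tau^{-2}\Delta_y+W$, so that $H=\tau^2\Lambda+\mu'$. Define

$$|\theta|_N^2=\sum_{j=0}^N\binom Nj\int W^{N-j}\tau^{-2j}|\nabla^j\theta|^2dy.$$

I claim that for $\tau\ge\tau_0>0$ and fixed $\theta\in C_c^\infty$,

$$C^{-1}|\theta|_N^2\le\langle\Lambda^N\theta,\theta\rangle\le C|\theta|_N^2,\qquad \partial_\tau\langle\Lambda^N\theta,\theta\rangle\le C\tau^{-2}\langle\Lambda^N\theta,\theta\rangle,\tag{3.15}$$

with $C$ depending on $N$ and $\tau_0$.

To prove this, expand $\Lambda^N$ and integrate by parts. This gives $\langle\Lambda^N\theta,\theta\rangle=|\theta|_N^2+\mathcal R$, where in each term of $\mathcal R$ some number $l\ge1$ of derivatives have fallen on $W$. Such a term has the form

$$\tau^{-l}\int f\,(\tau^{-1}\partial)^\alpha\theta\,(\tau^{-1}\partial)^{\alpha'}\bar\theta,\qquad |f|\le CW^j,\qquad 2j+|\alpha|+|\alpha'|=2N-l,$$

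with $f$ independent of $\tau$. Further integrations by parts arrange that $|\alpha|\le N$ and $|\alpha'|\le N-1$. Thus

$$|\mathcal R|+\tau|\partial_\tau\mathcal R|\le C\tau^{-1}|\theta|_N|\theta|_{N-1}.$$

The first part of (3.15) follows by induction on $N$, using $\Lambda\ge W_0$. The second follows because $\partial_\tau|\theta|_N^2\le0$.

All powers of $\Lambda$ are essentially self-adjoint on $C_c^\infty$ [15]. So (3.15) extends to $\mathcal D=\bigcap_ND(\Lambda^N)$, and this space does not depend on $\tau$.

In the next two arguments, $\chi_S(s)$ is a translate of a fixed smooth step, equal to $1$ for $s\le S$ and to $0$ for $s\ge S+1$.

### No wormholes of rank $n$.

Given $f\in C_c^\infty$, let $\Theta$ be the retarded solution of $P\Theta=f$. It is smooth and supported in a light cone. Beyond the support of $f$, write $\Theta=\tau^{-1/2}\vartheta$. With primes denoting $\partial_\tau$,

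$$\vartheta''+\Lambda\vartheta+\big(\mu'+\tfrac14\big)\tau^{-2}\vartheta=0.$$

By (3.15), the energy $\mathcal E_N=\langle\Lambda^N\vartheta',\vartheta'\rangle+\langle\Lambda^{N+1}\vartheta,\vartheta\rangle$ obeys $\mathcal E_N'\le C\tau^{-2}\mathcal E_N$. It is therefore bounded, and for every $N$

$$\|W^{N/2}\Theta\|_{L^2(dy)}+\|W^{N/2}\partial_s\Theta\|_{L^2(dy)}\le C_Ne^{s/2}.\tag{3.16}$$

Testing $P\varphi=0$ against $\chi_S\Theta$ gives, for large $S$,

$$\int\varphi f=-\int\varphi\,\big(\chi_S''\Theta+2\chi_S'\partial_s\Theta\big).\tag{3.17}$$

Here the primes on $\chi_S$ denote $\partial_s$. On the support of the right side, $\rho\le CS$. Choose $\epsilon$ so small that $|y|\le\epsilon S$ implies $\beta_i\ge S/2$ for all $i$.

By (3.12) and (3.16), the region $|y|\le\epsilon S$ contributes at most $CS^Me^{S/2}\delta(e^{S/2})$. By (3.14) and (3.16), the rest contributes at most $C_NS^Me^{S/2-cN\epsilon S}\|\varphi\|$.

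For a wormhole both terms tend to zero, if $N$ is large. So $\int\varphi f=0$ for all $f$, and $\varphi=0$.

### No wormholes of rank $n-1$.

Now $u$ is cyclic. For $\operatorname{Re}z\ge0$, $z\ne0$, put $\zeta=1/z$ and consider $\partial_s\theta=-\zeta H(s)\theta$.

The semigroups with frozen $s$ are quasi-contractive in the norms $\langle\Lambda^N\theta,\theta\rangle^{1/2}$, and these norms are locally Lipschitz in $s$. Kato's theorem on stable families of generators [16] therefore gives an evolution on $\mathcal D$. By (3.15),

$$\frac d{ds}\langle\Lambda^N\theta,\theta\rangle\le\Big[C\tau^{-1}-2(W_0\tau^2+\mu')\operatorname{Re}\zeta\Big]\langle\Lambda^N\theta,\theta\rangle.\tag{3.18}$$

Given $f(s,y)\in C_c^\infty$, let $\theta_z$ solve $z\partial_s\theta_z+H\theta_z=f$ and vanish for very negative $s$. Integrating (3.18), we find a constant $A>0$ such that

$$|e^{-A\zeta}\theta_z|_N\le C_N|\zeta|\,e^{-c\tau^2\operatorname{Re}\zeta}.\tag{3.19}$$

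By Duhamel's formula, $\theta_z$ is holomorphic for $\operatorname{Re}z>0$ and smooth up to the imaginary axis away from $z=0$. Each $\zeta$-derivative introduces one factor of $H$ and one integration in $s$. So on the imaginary axis

$$|\partial_\zeta^j\theta_z|_N\le C_{j,N}(1+|\zeta|)\tau^{2j}.\tag{3.20}$$

Define

$$\hat g(z)=\exp\big(-z^{1/2}-z^{-1/2}-A/z\big),\qquad \Theta=\frac1{2\pi i}\int_{i\mathbb R}\hat g(z)\,e^{z(u-u_0)}\theta_z\,dz.$$

On the imaginary axis, $\hat g$ and its derivatives vanish to infinite order at $0$ and at $\infty$, and $\hat g$ has no other zero. We have $P\Theta=f(s,y)\,g(u-u_0)$, where $g$ is the Schwartz function with Laplace transform $\hat g$.

Plancherel's identity and (3.20) give

$$\|(1+|u|)^jW^{N/2}\partial_u\Theta\|_{L^2(du\,dy)}\le C_{j,N}\tau^{2j}.\tag{3.21}$$

By (3.19) we may also move the contour to $\operatorname{Re}z=1$, where $\operatorname{Re}\zeta=|z|^{-2}$. Splitting the integral at $|z|=\tau^{1/2}$, we get

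$$\|e^{-u}\partial_u\Theta\|^2_{L^2(du\,dy)}\le C\int e^{-c|z|^{1/2}-c\tau^2/|z|^2}\,|dz|\le Ce^{-c\tau^{1/4}}.\tag{3.22}$$

On bounded intervals of $s$, the function $\Theta$ and its derivatives decay rapidly in $u$ and $y$, also after multiplication by $W$. So $\chi_S\Theta$ is an admissible test function, and

$$\int\varphi\,f(s,y)\,g(u-u_0)=-\int\varphi\,\chi_S'\,\partial_u\Theta.\tag{3.23}$$

Choose $\epsilon$ small and $C_0$ large, so that $|y|\le\epsilon S$ and $u\ge C_0S$ imply $\beta_i\ge S/2$ for all $i$. Using $\rho\le C(S+|u|+|y|)$, split the right side into three parts.

1. The region $|y|\ge\epsilon S$ contributes at most $C_NS^Me^{2MS-cN\epsilon S}\|\varphi\|$, by (3.14) and (3.21).
2. The region $|y|\le\epsilon S$, $u\le C_0S$ contributes at most $C\exp(CS-ce^{S/4})\|\varphi\|$, by (3.22).
3. The remaining region contributes at most $CS^Me^{2MS}\delta(e^{S/2})$, by (3.12) and (3.21).

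For a wormhole all three tend to zero, if $N$ is large.

Thus the tempered function $F(u)=\int\varphi f\,ds\,dy$ is annihilated by every translate of $g$. Its Fourier transform is then supported at the origin, so $F$ is a polynomial. Its degree is less than $M$, since $(1+|u|)^{-M}F\in L^2$. As $f$ was arbitrary, $\varphi$ is a polynomial in $u$.

Suppose $\varphi\ne0$. Its leading coefficient $\varphi_*(s,y)$ is tempered and obeys $H(s)\varphi_*=0$. By (3.14) and the min-max principle, $H(s)$ has discrete spectrum and its eigenvalues increase strictly with $s$. Outside a countable set of $s$ it therefore maps $\mathcal D$ onto $\mathcal D$.

Pairing $\varphi_*$ with $H(s)\mathcal D$ gives $\varphi_*=0$ almost everywhere, a contradiction. This completes the proof of (b).

### Tempered solutions of rank $n-1$.

Take a nonzero $f\in C_c^\infty(\xi_0,2\xi_0)$ with $\xi_0\ge1$. Put

$$\Theta=\int f(\xi)e^{i\xi u}\theta_\xi\,d\xi,$$

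where $i\xi\partial_s\theta_\xi+H\theta_\xi=0$ and $\theta_\xi$ equals a fixed nonzero element of $C_c^\infty$ at $s=0$. The evolution is unitary. So $\Theta$ is a nonzero solution for all $s$, and $I=\int|\Theta_u|^2du\,dy$ is constant.

Write $\log V=u+\alpha s+\alpha'\cdot y$. Since $d\log V$ is timelike, $\alpha>|\alpha'|^2$. Let $b(\log V)$ be bounded, with $b'=(1+\log^2V)^{-M}$.

Multiply $P\Theta=0$ by $2b\bar\Theta_u$, take the real part, and integrate over $|s|\le S$. This gives

$$\int b'\Big[\alpha|\Theta_u|^2-2\operatorname{Re}\,\bar\Theta_u\,\alpha'\!\cdot\!\nabla\Theta+|\nabla\Theta|^2+(e^{2s}W+\mu')|\Theta|^2\Big]\le CI.\tag{3.24}$$

The bracket is at least $(\alpha-|\alpha'|^2)|\Theta_u|^2-|\mu'||\Theta|^2$.

Because of the support of $f$, $\Theta$ is the convolution in $u$ of $\Theta_u$ with $k(\xi_0u)$, for a fixed Schwartz function $k$. Therefore

$$\int b'|\Theta|^2\le C\xi_0^{-2}\int b'|\Theta_u|^2 .$$

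For large $\xi_0$ the negative term in (3.24) is absorbed. Then $\int b'|\Theta|^2$ is bounded independently of $S$. Since $\rho^{-2M}\le b'$, the solution $\Theta$ is tempered. This proves (c).

## 4. Conclusions.

For the homogeneous Einstein-Maxwell model on $T^n$, the charged wormholes span precisely the tempered solutions of rank at most $n-2$. These are the ranks in which the reduced equation has a timelike translation symmetry. The proof needs no separation of variables and holds for every value of the ordering parameter.

In four spacetime dimensions, every wormhole is independent of the twists of the metric along the flux. The alignment assumed in [5] is thus a consequence of the boundary condition, for dyonic as well as electric flux. The shape of the transverse torus remains free and labels the solutions by automorphic forms.

In five or more dimensions the aligned ansatz misses all the wormholes of rank $2,\dots,n-2$. In three dimensions there is no charged wormhole of this kind.

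The completeness of wormholes found in the models of [4] fails here. A nonzero solution of rank $n-1$ has a Fourier coefficient that vanishes for every wormhole, so it is not a limit of wormholes even in the sense of distributions.

These results concern homogeneous fields and the mean-square conditions (2.5) and (2.6). I have shown pointwise vanishing of $\Phi$ at collapse only for the explicit rank-one solutions. Inhomogeneous modes, and magnetic fluxes for $n\ne3$, are not treated.
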